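\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs,natbib}
\usepackage[noline,ruled]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\scheme}{\textsc{OfferOrDrop}}

\title{Short Proofs for Fairness Incentives with Myopic Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of paying a myopic bandit agent to choose fairly. The
main result of \citet{kannan17} is a separation. A principal who sees the
agent's rewards can make all $T$ rounds fair at cost $\tilde O(\sqrt{k^3T})$.
One who sees only the agent's choices must pay $\Omega(T)$, although
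$\tilde O(\sqrt{k^3T})$ suffices if $\tilde O(k^2)$ rounds may be unfair.

We give short, self-contained proofs of this result and its linear contextual
counterpart. Both lower bounds follow from one elementary lemma. The partial
information upper bound follows from a one-line rule: offer a bonus on a random
active arm, and drop that arm if the offer is refused. We also show that the
classic lower bound depends on how the definition of fairness is read. We prove
it under the reading that the original argument uses, and give a counterexample
under the other.
\end{abstract}

\section{Introduction}

A lending platform may want better applicants to be treated at least as well as
worse ones, but the loans are granted by individual lenders. Each lender picks
whoever looks best on the available data, and a few unlucky observations can
shut a good applicant out for a long time. The platform cannot overrule the
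lenders. It can only pay them.

\citet{kannan17} model this as a bandit problem with $k$ arms. In each round a
principal attaches payments to the arms, and an agent pulls the arm whose
estimated reward plus payment is largest. The round is fair if no arm is more
likely to be pulled than an arm that is truly at least as good. They determine
how the price of fairness depends on what the principal can see. We give a
simpler route to their answer.

\subsection{Our Results}

We take their main theorem to be the separation summarized in their Table~1, and
we prove every entry of it (Table~\ref{tab}). None of their lemmas is assumed.
From outside we use only the Hoeffding and Chernoff bounds and, for the last
row, the standard confidence ellipsoid for ridge regression.

\begin{table}[h]
\centering\small
\begin{tabular}{llll}
\toprule
Setting & Guarantee & Original & Here\\
\midrule
Partial, classic, $k\ge3$ & all rounds fair $\Rightarrow$ cost, regret $\Omega(T)$ & Thm.\ 3.1 & Thm.\ \ref{thm:lower}\\
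Partial, classic & $\tilde O(k^2)$ unfair rounds, cost $\tilde O(\sqrt{k^3T})$ & Thm.\ 4.2 & Thm.\ \ref{thm:upper}\\
Partial, classic, $k=2$ & all rounds fair, cost $\tilde O(\sqrt T)$ & Thm.\ 3.5 & Cor.\ \ref{cor:two}\\
Partial, linear, $k\ge3$ & each round is unfair or costs $\Omega(1)$ & Thm.\ 5.1 & Thm.\ \ref{thm:context}\\
Full, classic & all rounds fair, cost $\tilde O(\sqrt{k^3T})$ & Cor.\ 6.2 & Cor.\ \ref{cor:full}\\
Full, linear & all rounds fair, cost $\tilde O(d\sqrt{k^3T})$ & Cor.\ 6.3 & Cor.\ \ref{cor:full}\\
\bottomrule
\end{tabular}
\caption{The separation. Original numbers refer to arXiv:1705.02321.}
\label{tab}
\end{table}

The original classic lower bound needs a symmetry claim, two further cases and a
binomial estimate, and its argument covers $\delta<1/4$. The contextual one
needs a separate three-case analysis. Here both come from
Lemma~\ref{lem:margin}, and the classic bound holds for every $\delta<1$.

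The original upper bound with few unfair rounds rests on six lemmas and on a
subroutine that reconstructs a chain of overlapping confidence intervals. We use
a different scheme, with no subroutine and no chains, and analyze it with one
lemma. It lowers the number of unfair rounds from $O(k^2\ln(k/\delta))$ to
$O(k^2+k\ln(1/\delta))$, and it also gives the two-arm theorem, which previously
had its own scheme and proof. The full information results were already easy.
We include them to complete the separation and claim no new idea there.

One entry needs a qualification. Fairness must hold with probability
$1-\delta$. The original paper describes this informally as a probability over
the rewards, and its lower bound uses it that way, since the hard instance is
chosen after the principal's earlier coin flips are fixed. Its displayed
definition, however, takes the probability over the whole history, which
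includes those coin flips. We prove the classic lower bound in full under the
first reading. \emph{Under the second reading it is false for fixed $\delta$}
(Proposition~\ref{prop:counter}), and we prove that it still holds when $\delta$
is small compared with $1/(k^2T)$. No other entry is affected.

\subsection{Related Work}

The closest work is \citet{kannan17}, whose proofs are the only earlier ones we
know. We keep several of their ideas. For the lower bounds, these are that
sufficiently lopsided payments reveal nothing, and that the first round without
such payments should be attacked through its smallest payment margin, using two
arms of equal mean. For the upper bound, it is to offer a random active arm a
bonus proportional to the number of active arms times a confidence width. What
we add there is that such a bonus makes the search for a chain unnecessary.

The notion of fairness, and uniform play on the top chain of confidence
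intervals, are due to \citet{joseph16}. \citet{joseph16b} treat linear bandits
by comparing the width of the chain with that of the selected arm, and
Section~\ref{sec:full} follows them.

Paying myopic agents to explore was studied by \citet{frazier14} and, with
contexts, by \citet{agrawal20}. Our scheme is a form of successive elimination
\citep{evendar06}. \citet{liu25} also eliminate an arm when a learning agent
turns down an incentive for it, in order to minimize the principal's regret
rather than to ensure fairness. The random payment scale in our counterexample
adapts the random rounding of \citet{impagliazzo22}.

\section{Preliminaries}

\subsection{Bandits, the Agent and the Principal}

There are $k\ge2$ arms and $T\ge2$ rounds, and rewards lie in $[0,1]$. In the
\emph{classic} setting, arm $i$ has i.i.d.\ rewards with mean $\mu_i$. The
agent's estimate $\hat\mu_i^t$ is the average of the $n_i^t$ samples it has seen
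before round $t$. In the \emph{linear} setting, arm $i$ has a context $x_i^t$
and mean $\mu_i^t=\langle\theta_i,x_i^t\rangle$, where $\theta_i,x_i^t\in[0,1]^d$
have norm at most $1$. The estimate is
$\hat\mu_i^t=\langle\hat\theta_i^t,x_i^t\rangle$, with $\hat\theta_i^t$ obtained
by regression. Each arm starts with one sample, except under ridge regression,
where none is needed.\footnote{More initial samples change nothing, except that
$T$ must be increased accordingly wherever it bounds a number of samples.}

In round $t$ the principal chooses a distribution $\D^t$ and draws from it a
payment vector $p\in\mathbb R_+^k$. The agent pulls an arm $i^t$ maximizing
$\hat\mu_i^t+p_i$, and the round costs $p_{i^t}$. Ties go to the larger payment.
Remaining ties are broken by a fresh uniformly random priority order on the
arms. With \emph{full information}, $\D^t$ may depend on everything the agent
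has seen. With \emph{partial information}, it depends only on the earlier
payment vectors and pulled arms.

\subsection{Fairness and Regret}

Let $\pi_i^t$ be the probability that arm $i$ is pulled in round $t$, given the
history and the current contexts. The regret is
$\sum_t(\max_i\mu_i^t-\sum_i\pi_i^t\mu_i^t)$. The \emph{seed} consists of all
randomness other than the rewards, that is, the coins used to draw the payments
and the priority orders.

\begin{definition}[Fairness]
Round $t$ is \emph{fair} if, for every choice of current contexts,
$\pi_i^t>\pi_j^t$ implies $\mu_i^t>\mu_j^t$. Given $\delta\in(0,1)$, a scheme is
\begin{itemize}
\item \emph{fair over the rewards} if, for every instance and almost every seed,
all rounds are fair with probability at least $1-\delta$ given that seed;
\item \emph{fair over the history} if, for every instance, all rounds are fair
with probability at least $1-\delta$;
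\item \emph{$g$-fair} if, for every instance, at most $g$ rounds are unfair with
probability at least $1-\delta$.
\end{itemize}
\end{definition}

The first notion implies the second. In all three, $\pi^t$ averages over the
coins of round $t$ itself.

\subsection{Two Tail Bounds}

Put $L=\ln(2kT/\delta)$. In the classic setting, draw each arm's sequence of
rewards in advance. Let $\cE$ be the event that, for all $i$ and all $n\le T$,
the first $n$ rewards of arm $i$ average to within $\sqrt{L/n}$ of $\mu_i$. This
event does not involve the seed, and Hoeffding's inequality gives
\begin{equation}\label{eq:hoeffding}
\P[\text{not }\cE]\le 2kTe^{-2L}\le\delta/(2T).
\end{equation}

Next, suppose trials are performed adaptively, and each succeeds with
conditional probability at least $1/k$. Comparison with a binomial variable and
the Chernoff bound give
\begin{equation}\label{eq:chernoff}
\P\bigl[\text{at least $g$ trials occur, and fewer than $g/(2k)$ of the first
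$g$ succeed}\bigr]\le e^{-g/(8k)}.
\end{equation}

\section{With Partial Information, Perfect Fairness Costs One per Round}

We begin with the classic lower bound.

\begin{theorem}\label{thm:lower}
Let $k\ge3$ and $\delta\in(0,1)$. In the classic setting, consider a partial
information scheme that is fair over the rewards. On every instance, with
probability $1$, it induces uniform play and pays at least $1$ in every round.
In particular, on the instance with means $(1,0,\dots,0)$, its cost is at least
$T$ and its regret is $(1-1/k)T$.

If the scheme is only fair over the history, the same conclusions hold with
probability at least $1-4k^2T\delta$.
\end{theorem}

The idea is that an arm which rarely pays anything can look worthless for all
$T$ rounds. A second arm with the same mean, but constant rewards, looks
slightly better. Unless the payments are very lopsided, a third arm can be
placed so that the payments always make up the second arm's deficit against it,
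but sometimes fail to make up the first's.

\begin{definition}[Margins]
The \emph{leader} of a round is the arm with the largest payment, with ties
broken by priority. A distribution $\D$ is \emph{balanced} if each arm leads
with probability $1/k$. For balanced $\D$ and $i\ne j$, let $c_{ij}\ge0$ be the
largest number such that $p_i-p_j\ge c_{ij}$ almost surely when $i$ leads. The
\emph{margin} of $\D$ is $c=\min_{i\ne j}c_{ij}$. We call $\D$ \emph{peaked} if
it is balanced and $c\ge1$.
\end{definition}

If all estimates are equal, the agent pulls the leader. In general, the leader
wins every tie in estimate plus payment. So the agent almost surely pulls the
leader whenever all estimates are within $c$ of each other.

\begin{lemma}\label{lem:margin}
Let $\D$ be balanced, and let $v$ be the vector of the agent's estimates.
\begin{enumerate}
\item[(a)] If $v_r-v_l\le c_{lr}$ for all $r\ne l$, then $\pi_l\ge1/k$.
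\item[(b)] If $v_i$ is a smallest estimate and $v_j-v_i>c_{ij}$ for some $j\ne i$,
then $\pi_i<1/k$.
\end{enumerate}
\end{lemma}

We first deduce the theorem, and then prove the lemma.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix a seed, and run the scheme on the instance whose rewards are all $0$. As
long as this run uses peaked distributions, the agent would pull the same
leaders whatever its estimates were (we discard a null set of seeds). So the
principal would see the same history on every instance. If all $T$
distributions are peaked, the conclusions of the theorem follow. Otherwise call
the seed \emph{bad}, and let $\D$ be the first distribution that is not peaked.
With this seed, $\D$ is used in the same round on every instance.

If $\D$ is not balanced, that round is unfair on the all-zero instance.
Otherwise choose $i,j$ with $c_{ij}=c<1$. For an integer $M\ge 2$, put
$m=\lfloor cM\rfloor+1\le M$, and consider this instance:
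\begin{center}
arm $i$ is Bernoulli$(1/M)$, \quad arm $j$ always gives $m/M$, \quad all other
arms always give $1/M$.
\end{center}
With probability $(1-1/M)^T$, the first $T$ rewards of arm $i$ are all $0$. Then
$v_i=0$ and $v_j=m/M>c$, so $\pi_i<1/k$ by Lemma~\ref{lem:margin}(b). A third
arm $l$ trails the largest estimate by $(m-1)/M\le c$, so $\pi_l\ge1/k$ by
Lemma~\ref{lem:margin}(a). Since $\mu_i=\mu_l$, the round is unfair.

Thus every bad seed gives an unfair round with probability at least $(1-1/M)^T$
on one of $1+k(k-1)M$ fixed instances. Take $M$ so large that
$(1-1/M)^T>\delta$. Then fairness over the rewards forces the bad seeds to have
probability $0$.

For fairness over the history, take $M=2T$, so that $(1-1/M)^T\ge1/2$. Summing
the failure probabilities of the at most $2k^2T$ instances gives
$\frac12\P[\text{bad}]\le2k^2T\delta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:margin}]
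(a) When $l$ leads, almost surely $v_l+p_l\ge v_r+p_r$ for all $r$, so $l$ is
pulled.

(b) When another arm $r$ leads, $v_r+p_r\ge v_i+p_i$, so $i$ is not pulled. When
$i$ leads, with positive probability $p_i-p_j<v_j-v_i$, and again $i$ is not
pulled.
\end{proof}

\subsection{Why the Two Readings Differ}

The hard instance above depends on the seed, as does the one in the original
proof. (If the distributions in the all-zero run do not depend on the seed, one
instance serves for all seeds, and the first conclusion of
Theorem~\ref{thm:lower} holds under either reading.) In general this dependence
cannot be removed, because the principal can choose its payment scale at random
once and then reuse it.

\begin{proposition}\label{prop:counter}
Fix $k$ and $\delta$. In the classic setting, for all large $T$, there is a
partial information scheme that is fair over the history and always has cost
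$O(T^{2/3}\sqrt{\ln T})$.
\end{proposition}

The proof is in Appendix~\ref{app}. No other result depends on it.

\section{Classic Setting: Dropping Refused Arms Leaves $\tilde O(k^2)$ Unfair Rounds}

We now allow a few unfair rounds. The principal keeps a set of active arms and
offers a bonus on a random one. If the offer is refused, that arm is dropped.

The danger is that a dropped arm may be as good as one that stays active.
Uniform play on the active set would then be unfair. However, each drop lowers
the bonus by at least four confidence radii, and this covers the estimation
error. Any active arm that is no better than a dropped arm will therefore also
be refused when its turn comes. So the principal does not have to look for such
arms.

\begin{algorithm2e}[h]
\end{algorithm2e}
\begin{center}
\fbox{\begin{minipage}{0.9\textwidth}
\scheme$(\delta,T)$. Start with $A_1=[k]$. In round $t$, set
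\[
w_t=\min\Bigl\{1,\ \sqrt{L/\textstyle\min_{i\in A_t}n_i^t}\Bigr\},
\qquad b_t=4|A_t|\,w_t .
\]
Offer $b_t$ on a uniformly random arm of $A_t$, and $0$ on all other arms. If
the agent does not pull that arm, remove it from the active set. (If $A_t$ is
empty, set $w_t=0$ and offer nothing.)
\end{minipage}}
\end{center}

\begin{theorem}\label{thm:upper}
For every $\delta\in(0,1)$, \scheme\ is $O(k^2+k\ln(1/\delta))$-fair, and its
expected cost and regret are $O\bigl(\sqrt{k^3T\ln(T/\delta)}\bigr)$.
\end{theorem}

Let $\mu^*=\max_i\mu_i$. Write $\Delta_i=\mu^*-\mu_i$ for the true gap of arm
$i$, and $\hat\Delta_i^t=\max_r\hat\mu_r^t-\hat\mu_i^t$ for its empirical gap.
An offer on $i$ is refused exactly when $\hat\Delta_i^t>b_t$. Note that $w_t$
never increases.

\begin{lemma}\label{lem:gaps}
On $\cE$, in every round $t$, all best arms are active, and
$|\hat\Delta_i^t-\Delta_i|\le2w_t$ for all $i\in A_t$. In particular, an arm $j$
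dropped in round $t$ has $\Delta_j>b_t-2w_t$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Call a round \emph{risky} if an offer on some active arm would be refused. We
claim that on $\cE$ every other round is fair. In such a round $t$, play is
uniform on $A_t$. It can be unfair only if some $i\in A_t$ has $\mu_i\le\mu_j$
for an arm $j$ dropped in a round $s<t$. But then Lemma~\ref{lem:gaps} gives
\[
\hat\Delta_i^t\ \ge\ \Delta_j-2w_t\ >\ b_s-4w_s\ =\ 4(|A_s|-1)\,w_s\ \ge\ b_t ,
\]
so the round is risky after all.

Each risky round drops an arm with conditional probability at least $1/k$, and
there are at most $k$ drops. Apply \eqref{eq:chernoff} with
$g=\lceil8k(k+\ln(2/\delta))\rceil$. Except with probability $\delta/2$, there
are fewer than $g$ risky rounds. Together with \eqref{eq:hoeffding}, this shows
that the scheme is $g$-fair.

We turn to cost and regret. Round $t$ costs at most $4kw_t$. On $\cE$, an
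accepted arm has true gap at most $b_t+2w_t\le5kw_t$. The refused offers add at
most $k$ to the expected regret, and the failure of $\cE$ adds at most $1$. It
remains to bound $\sum_t\E w_t$.

An arm in $A_t$ was offered the bonus with probability at least $1/k$ in each
earlier round, and it was pulled every time it was offered. For $t-1\ge8kL$,
\eqref{eq:chernoff} therefore shows that all arms in $A_t$ have
$n_i^t\ge t/(2k)$, except with probability $ke^{-L}\le1/T$. For smaller $t$ we
have $w_t\le1\le3\sqrt{kL/t}$. In both cases $\E w_t\le3\sqrt{kL/t}+1/T$, so
\[
\textstyle\sum_t\E w_t\le6\sqrt{kLT}+1 .
\]
If $k\le T$, then $L=O(\ln(T/\delta))$ and we are done. If $k>T$, then cost and
regret are at most $4kT\le4\sqrt{k^3T}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gaps}]
On $\cE$, an arm that is active in round $s$ has an estimate within $w_s$ of its
mean from round $s$ onward. We induct on $t$. An arm $j$ dropped in a round
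$s<t$ has $\Delta_j>b_s-2w_s\ge2w_s$. So it is not a best arm, and
$\hat\mu_j^t\le\mu_j+w_s<\mu^*$. Active arms have estimates at most $\mu^*+w_t$,
and a best arm has an estimate at least $\mu^*-w_t$. Hence the largest estimate
is within $w_t$ of $\mu^*$, and the bound on the gaps follows.
\end{proof}

With two arms, the risky rounds are fair as well.

\begin{corollary}\label{cor:two}
For $k=2$, \scheme\ is fair over the rewards, with expected cost and regret
$O\bigl(\sqrt{T\ln(T/\delta)}\bigr)$.
\end{corollary}

\begin{proof}
Assume $\cE$. In a risky round, the arm that would be refused has true gap
greater than $b_t-2w_t>0$. The other arm is strictly better, and it is pulled
wherever the offer is placed. So this round is fair too.
\end{proof}

\section{Contextual Setting with Partial Information: Every Fair Round Is Expensive}

With contexts, allowing a few unfair rounds no longer helps. As in the original
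theorem, the agent uses ordinary least squares, and a round counts as fair only
if it is fair for every choice of current contexts. The contexts let us move the
estimates into the position required by Lemma~\ref{lem:margin} in any round.

\begin{theorem}\label{thm:context}
Let $k\ge3$ and $\eta\in(0,1)$. There is a linear instance with $d=1$ on which,
for every partial information scheme, almost surely every round is unfair or
costs at least $1-\eta$.
\end{theorem}

\begin{proof}
We may assume $\eta\le1/2$, since decreasing $\eta$ strengthens the claim. In
context $x$, every arm gives reward $xU$, where $U$ is a fresh uniform draw from
$[1-\eta,1]$. Thus all $\theta_i$ are equal. All presented contexts, including
the initial ones, are $1$. Each $\hat\theta_i$ is then an average of draws of
$U$. These averages lie in $[1-\eta,1]$, and almost surely they are distinct in
every round.

Consider a fair round. Its payment distribution does not depend on the current
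contexts, and fairness at the all-zero contexts shows that it is balanced. It
suffices to show that its margin satisfies $c\ge1-\eta$. For then the actual
estimates are within $\eta\le c$ of each other, so the leader is pulled and is
paid at least $c$.

Suppose instead that $c_{ij}=c<1-\eta$. We first show that $c_{lj}=c$ for all
$l\ne j$. If $c_{lj}>c$, choose $s$ with $c<s\le\min\{c_{lj},1-\eta\}$. Give arm
$j$ the context $s/\hat\theta_j\le1$, and give all other arms the context $0$.
Lemma~\ref{lem:margin} yields $\pi_i<1/k\le\pi_l$, although both arms have mean
$0$. This contradicts fairness.

We may therefore take $i$ and $l$ to be the arms other than $j$ with the
smallest and the largest $\hat\theta$. Give every arm other than $j$ the context
$y=1-\eta-c>0$. Give arm $j$ the context $(\hat\theta_ly+c)/\hat\theta_j\le1$.
Then $v_j=v_l+c$ is the largest estimate, and $v_i<v_l$ is the smallest.
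Lemma~\ref{lem:margin} again yields $\pi_i<1/k\le\pi_l$ for two arms of equal
mean, a contradiction.
\end{proof}

\section{Full Information: Every Round Fair at Sublinear Cost}\label{sec:full}

Here we use the scheme of \citet{kannan17}. The principal forms intervals
$[\hat\mu_i^t-w_i^t,\hat\mu_i^t+w_i^t]$. Let $S_t$ be the set of arms whose
intervals make up the rightmost connected component of their union, and let
$W_t=2\sum_{i\in S_t}w_i^t$. The principal picks a uniformly random arm of $S_t$
and offers it the amount by which its estimate trails the largest one. The
intervals are \emph{valid} if they contain the true means in all rounds and for
all contexts.

\begin{theorem}\label{thm:full}
Round $t$ costs at most $W_t$, and $\E W_t\le2k\,\E w_{i^t}^t$. If the intervals
are valid, every round $t$ is fair and has regret at most $W_t$.
\end{theorem}

Since $W_t$ is at most $k$ times the largest width in $S_t$, this includes their
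Theorem~6.1. It also gives the concrete bounds.

\begin{corollary}\label{cor:full}
There are full information schemes that are fair over the rewards and have
expected cost and regret $O\bigl(\sqrt{k^3T\ln(kT/\delta)}\bigr)$ in the classic
setting, and $O\bigl(d\sqrt{k^3T}\ln(kT/\delta)\bigr)$ in the linear setting
with any fixed ridge parameter $\lambda>0$.
\end{corollary}

\begin{proof}
In both settings the intervals will be valid, given the seed, except with
probability $\delta/T$. So it suffices to bound $2k\sum_tw_{i^t}^t$.

In the classic setting, take $w_i^t=\sqrt{L/n_i^t}$, which is valid on $\cE$. If
arm $i$ is pulled $T_i$ times, then
$\sum_tw_{i^t}^t\le\sum_i2\sqrt{LT_i}\le2\sqrt{kLT}$.

In the linear setting, let $V_i=\lambda I+\sum xx^\top$, summed over the
contexts of the earlier pulls of arm $i$. Theorem~2 of \citet{abbasi11} states
that, for conditionally $1$-sub-Gaussian noise and $\|\theta_i\|\le1$, with
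probability at least $1-\delta'$ the ridge estimate satisfies at all times
\[
\|\hat\theta_i-\theta_i\|_{V_i}\le
\sqrt{\ln(\det V_i/\lambda^d)+2\ln(1/\delta')}+\sqrt\lambda .
\]
Take $\delta'=\delta/(kT)$. Since $\det V_i\le(\lambda+T)^d$, the right side is
at most $\beta=\sqrt{d\ln(1+T/\lambda)+2\ln(kT/\delta)}+\sqrt\lambda$. Hence the
radii $w_i^t=\beta\|x_i^t\|_{V_i^{-1}}$ are valid.

Put $u_t=(w_{i^t}^t/\beta)^2\le1/\lambda$. Round $t$ multiplies $\det V_{i^t}$
by $1+u_t$, so $\sum_t\ln(1+u_t)\le kd\ln(1+T/\lambda)$. Also
$u_t\le(1+1/\lambda)\ln(1+u_t)$. By Cauchy--Schwarz,
$\sum_tw_{i^t}^t\le\beta\sqrt{(1+1/\lambda)\,kdT\ln(1+T/\lambda)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
The rightmost component has length at most $W_t$ and contains the largest
estimate, which bounds the cost. A positive offer is accepted. A zero offer
falls on a uniformly random arm of largest estimate, and the agent then chooses
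uniformly among those arms. So $i^t$ is uniform on $S_t$, and $W_t$ is $2|S_t|$
times the conditional mean of $w_{i^t}^t$.

If the intervals are valid, the means of the arms in $S_t$ lie in the rightmost
component, and all other means lie strictly to its left. This gives fairness and
the regret bound.
\end{proof}

\section{Conclusion and Open Questions}

The partial information results rest on two facts. A payment distribution with a
small margin can be made to distinguish two equally good arms. A bonus
proportional to the number of active arms falls fast enough that refusals alone
repair the active set. We leave two questions open.
\begin{enumerate}
\item What is the optimal cost of fairness over the history, as a function of
$T$ and $\delta$? Theorem~\ref{thm:lower} and Proposition~\ref{prop:counter}
show that it is linear for very small $\delta$ and sublinear for fixed $\delta$.
\item Can the cost $\tilde O(\sqrt{k^3T})$ be achieved with $o(k^2)$ unfair
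rounds?
\end{enumerate}

\begin{thebibliography}{9}

\bibitem[Abbasi-Yadkori et~al.(2011)]{abbasi11}
Y.~Abbasi-Yadkori, D.~P\'al, and C.~Szepesv\'ari.
Improved algorithms for linear stochastic bandits. In \emph{NIPS}, 2011.

\bibitem[Agrawal and Tulabandhula(2020)]{agrawal20}
P.~Agrawal and T.~Tulabandhula.
Incentivising exploration and recommendations for contextual bandits with
payments. arXiv:2001.07853, 2020.

\bibitem[Even-Dar et~al.(2006)]{evendar06}
E.~Even-Dar, S.~Mannor, and Y.~Mansour.
Action elimination and stopping conditions for the multi-armed bandit and
reinforcement learning problems. \emph{JMLR}, 7:1079--1105, 2006.

\bibitem[Frazier et~al.(2014)]{frazier14}
P.~Frazier, D.~Kempe, J.~Kleinberg, and R.~Kleinberg.
Incentivizing exploration. In \emph{EC}, 2014.

\bibitem[Impagliazzo et~al.(2022)]{impagliazzo22}
R.~Impagliazzo, R.~Lei, T.~Pitassi, and J.~Sorrell.
Reproducibility in learning. In \emph{STOC}, 2022. arXiv:2201.08430.

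\bibitem[Joseph et~al.(2016a)]{joseph16}
M.~Joseph, M.~Kearns, J.~Morgenstern, and A.~Roth.
Fairness in learning: Classic and contextual bandits. In \emph{NIPS}, 2016.

\bibitem[Joseph et~al.(2016b)]{joseph16b}
M.~Joseph, M.~Kearns, J.~Morgenstern, S.~Neel, and A.~Roth.
Fair algorithms for infinite and contextual bandits. arXiv:1610.09559, 2016.

\bibitem[Kannan et~al.(2017)]{kannan17}
S.~Kannan, M.~Kearns, J.~Morgenstern, M.~Pai, A.~Roth, R.~Vohra, and Z.~S. Wu.
Fairness incentives for myopic agents. In \emph{EC}, 2017. arXiv:1705.02321.

\bibitem[Liu and Ratliff(2025)]{liu25}
J.~Liu and L.~J. Ratliff.
Principal-agent bandit games with self-interested and exploratory learning
agents. In \emph{ICML}, 2025. arXiv:2412.16318.

\end{thebibliography}

\appendix
\section{Missing Proof}\label{app}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
Put $n=\lceil T^{2/3}\rceil$, $\epsilon=\sqrt{2kL/n}$ and
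$\tau=8k^3\epsilon/\delta$. In round $1$, draw $\rho$ uniformly from $(0,\tau]$
and offer $1+\rho$ on a uniformly random arm. This records $\rho$ in the
principal's history. In rounds $2,\dots,n$, offer $1$ on a uniformly random arm.
These $n$ rounds have uniform play and are fair. In each later round, draw a
uniformly random permutation $\sigma$ of $[k]$ and offer $p_i=\rho\,\sigma(i)$.
The total cost is at most $n+\tau+k\tau T=O(T^{2/3}\sqrt{\ln T})$.

Fix an instance. By \eqref{eq:hoeffding} and \eqref{eq:chernoff}, all estimates
after round $n$ are within $\epsilon$ of the true means, except with probability
$\delta/(2T)+ke^{-n/(8k)}$. This is at most $\delta/2$ for large $T$. Also,
except with probability $4k^3\epsilon/\tau=\delta/2$, we have
\[
|\mu_i-\mu_j-m\rho|>2\epsilon\qquad\text{for all $i\ne j$ and all integers }1\le m<k,
\]
because each of these conditions excludes an interval of $\rho$ of length at
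most $4\epsilon$.

Assume both events. For every $\sigma$, the scores $\mu_i+\rho\,\sigma(i)$ are
more than $2\epsilon$ apart, so the agent pulls the arm with the highest such
score. Suppose $\mu_i\ge\mu_j$ and $j$ has the highest score under $\sigma$.
Swap $\sigma(i)$ and $\sigma(j)$. The new score of $i$ is at least the old score
of $j$, and the new score of $j$ is at most the old score of $i$. So $i$ now has
the highest score. The swap is a bijection on permutations, so
$\pi_i^t\ge\pi_j^t$, and every round is fair.
\end{proof}

\end{document}
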